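\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\KT}{\mathrm{KT}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\wt}{\widetilde}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Robust Voting from a Reweighted Borda Count:\\ A Short Proof of the Liu--Moitra Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu and Moitra proved that a Mallows model on $n$ alternatives can be learned in polynomial time to total variation error $O(\eps\log 1/\eps)$ when an adversary rewrites an $\eps$-fraction of the votes. Their proof rests on a detailed study of the correlations between inversions.

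We give a short proof that uses only textbook inequalities and a semidefinite programming solver. The main observation is that the error in the estimated mean positions bounds the Hellinger distance between the fitted and true models. By Cauchy--Schwarz, it then also bounds the error in the fitted covariance matrix, so no individual correlation has to be analyzed. The same proof lowers the number of votes from $\wt O(n^2/\eps^2)$ to $\wt O(n/\eps^2)$.
\end{abstract}

\section{Introduction}

\subsection{Background}

One way to design a voting rule is to treat the ballots as noisy copies of a correct ranking and to estimate that ranking. The standard description of the noise is the Mallows model \cite{Mal57}. Voters who collude need not follow any model, so we want an estimate that survives a small fraction of arbitrary ballots. Liu and Moitra \cite{LM} constructed an efficient estimator whose error is nearly optimal and does not grow with the number of alternatives.

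Their estimator treats a ballot as a vector of positions and estimates the mean of this vector robustly. Nearly optimal robust mean estimators require a good approximation to the covariance matrix. Here the covariance depends on the unknown ranking, and much of \cite{LM} is spent bounding its entries. This suggests a question:
\begin{quote}
{\em Can we control the covariance of a Mallows model without bounding any of its entries?}
\end{quote}

\subsection{Our Results}

A ranking $\pi$ of $[n]$ is a list $\pi(1),\dots,\pi(n)$. We assume $n\ge2$, since for $n=1$ all models coincide.

\begin{definition}[Mallows Model]
Let $d_{\KT}(\pi,\sigma)$ count the pairs that $\pi$ and $\sigma$ order differently. For a scaling parameter $\phi\in[0,1]$ and a central ranking $\pi^*$, the distribution $M(\phi,\pi^*)$ gives $\pi$ probability proportional to $\phi^{d_{\KT}(\pi,\pi^*)}$.
\end{definition}

\begin{definition}[Strong Contamination Model]
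An $\eps$-corrupted sample of size $s$ begins as $s$ independent draws. An adversary who sees all of them then changes at most $\eps s$ and shuffles the result.
\end{definition}

\begin{definition}[Position Vector]
The vector $v_\pi\in\R^n$ has entries $v_\pi[i]=\pi^{-1}(i)$.
\end{definition}

We prove the main theorem of \cite{LM}, which is stated there for $s=(n/\eps)^2\poly(\log(n/\eps))$.

\begin{theorem}[Main]\label{thm:main}
Let $0<\eps<0.1$ and $s\ge C_0\,n\eps^{-2}\log^3(n/\eps)$, where $C_0$ is a universal constant. There is a $\poly(s)$ time algorithm that takes $\eps$ and an $\eps$-corrupted sample $\gamma_1,\dots,\gamma_s$ from an unknown $M(\phi,\pi^*)$, and returns $\wt\phi$ and $\wt\pi$. With probability at least $1-(\eps/n)^8$,
\begin{itemize}
\item[(a)] $\norm{v_{\pi^*}-v_{\wt\pi}}\le O\left(\frac{\eps\log1/\eps}{1-\phi}\right)$ and $|\phi-\wt\phi|\le O(\eps/\sqrt n)$;
\item[(b)] $D_{\TV}\big(M(\phi,\pi^*),M(\wt\phi,\wt\pi)\big)\le O(\eps\log1/\eps)$.
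\end{itemize}
\end{theorem}

\subsection{Comparison with the Original Proof}

We use no result of \cite{LM} without proving it. The savings come from three places.
\begin{enumerate}
\item[(1)] The combinatorial analysis of the covariance is replaced by Lemma~\ref{lem:cov}, whose proof is an application of Cauchy--Schwarz.
\item[(2)] We iterate one convex program on the position vectors themselves. There are no dummy alternatives, no separate rough estimate, and no black-box robust mean estimators.
\item[(3)] We prove the parameter bounds directly. In \cite{LM}, part (a) is deduced from part (b) through a lower bound on the total variation distance between models with different central rankings. That bound is a theorem in its own right, proved by a martingale argument. We neither need nor reprove it.
\end{enumerate}

\begin{remark}
As written, the argument in the arXiv version of \cite{LM} takes $\eps$ sufficiently small, and deducing (a) from (b) leaves an extra $\log1/\eps$ in the bound on $|\phi-\wt\phi|$. Our proof covers every $\eps<0.1$ and gives the stated $O(\eps/\sqrt n)$.
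\end{remark}

\subsection{Related Work}

The closest work is \cite{LM}, which contains the only earlier proof of the theorem that we know. We keep its plan of sorting an estimate of the mean position vector while improving the ranking and the covariance in turn. Lemmas~\ref{lem:KL} and~\ref{lem:tails} are versions of its lemmas, with the same underlying ideas. The grid search over $\phi$ and the use of majorities for small $\phi$ also come from there.

Efficient high-dimensional robust estimation began with \cite{DKKLMS,LRV}. Diakonikolas, Kane, Stewart and Sun \cite{DKSS} repeatedly take the covariance from a fitted model, as we do. Their theorem concerns well-conditioned exponential families with a convex parameter set, so it does not directly apply to an unknown central ranking. Our convex program is the reweighting step of Dalalyan and Minasyan \cite{DM} (see also \cite{CDG}), with the covariance updated in every round. Describing a corrupted sample by the mass it gives to halfspaces is also an established technique; see Zhu, Jiao and Steinhardt \cite{ZJS}. Our selection step is a minimum distance estimate in the style of Yatracos \cite{Yat}. A different measure of robustness for rank aggregation, the breakdown point, is studied in \cite{GCIC,LVCC}.

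\section{Technical Overview}

\subsection{Review: Independent Inversion Counts}

For a ranking $\pi$, let $a_i$ count the elements $j<i$ placed after $i$, and let $b_i$ count the elements $j>i$ placed before $i$. Then
\begin{equation}\label{eq:split}
v_\pi[i]=i-a_i+b_i,\qquad d_{\KT}(\pi,\id)=\sum_i a_i .
\end{equation}

\begin{lemma}[See \cite{FV}]\label{lem:code}
Under $M(\phi,\id)$, the $a_i$ are independent, and $\Pr[a_i=k]=\phi^k/(1+\phi+\dots+\phi^{i-1})$ for $0\le k<i$. The vector $(b_n,\dots,b_1)$ has the same law as $(a_1,\dots,a_n)$.
\end{lemma}
\begin{proof}
Build a ranking by inserting $1,2,\dots,n$ in turn, putting $i$ ahead of exactly $a_i$ earlier elements. This is a bijection from $\prod_i\{0,\dots,i-1\}$ to rankings, and the weight $\phi^{\sum_i a_i}$ factors. For the second statement, \emph{reflect} the ranking: reverse the list and rename each $i$ as $n+1-i$. Reflection preserves $M(\phi,\id)$ and turns $b_i$ into $a_{n+1-i}$.
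\end{proof}

\subsection{Covariance from Hellinger Distance}

Let $\mu$ and $\Sigma$ be the mean and covariance of $v_\pi$, and put $\ell=1+\phi+\dots+\phi^{n-1}$. In every direction, $v_\pi-\mu$ has exponential tails at scale $\ell$. Given an estimate $m$ of $\mu$, let $\sigma$ be the ranking that sorts $m$, and let $\delta=\norm{m-\mu}/\ell$. Outside an easy range of small $\phi$, we show in turn that
\[
(1-\phi)\norm{v_\sigma-v_{\pi^*}},\qquad \sqrt{D_{\KL}\big(M(\phi,\pi^*)\,\|\,M(\phi,\sigma)\big)},\qquad \norm{\Sigma_{\phi,\sigma}-\Sigma}_{\op}/\ell^2
\]
are all $O(\delta)$. Here $\Sigma_{\phi,\sigma}$ is the covariance under $M(\phi,\sigma)$. The last step passes through Hellinger distance and needs only fourth moments.

We then reweight the votes so that their second moment about $m$ exceeds $\Sigma_{\phi,\sigma}$ as little as possible. The weighted mean has error $0.9\delta+O(\eps\log1/\eps)$ in units of $\ell$. This holds for every $\delta$, so the iteration can start anywhere. Sorting a weighted mean of position vectors is a weighted Borda count.

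\subsection{The Scaling Parameter}

We run the iteration for a grid of guesses for $\phi$, and choose among the resulting means by one-dimensional comparisons. Once the ranking is fixed, we fit $\phi$ to the median distance from the votes to that ranking. A single differential inequality controls both the total variation error and the parameter error of this fit.

\subsection{Paper Organization}

Sections~\ref{sec:basic}--\ref{sec:tails} establish the properties of the model that we need. Section~\ref{sec:alg} estimates the central ranking. Section~\ref{sec:final} estimates $\phi$ and proves Theorem~\ref{thm:main}.

\section{Basic Properties of Mallows Models}\label{sec:basic}

\subsection{Notation and Standard Inequalities}

Logarithms are natural and vector norms are Euclidean. The letters $c,C$ denote positive universal constants that may change from line to line. We write $\mu_{\phi,\sigma}$ and $\Sigma_{\phi,\sigma}$ for the mean and covariance of $v_\pi$ under $M(\phi,\sigma)$, and drop the subscripts for the true model $M(\phi,\pi^*)$. Position vectors and their averages lie in $[0,n]^n$, which has diameter $n^{3/2}$. A ranking $\sigma$ \emph{sorts} $m\in\R^n$ if $m[\sigma(1)]\le\dots\le m[\sigma(n)]$.

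The scale $\ell=\ell(\phi)=1+\phi+\dots+\phi^{n-1}$ satisfies $1\le\ell\le n$ and
\begin{equation}\label{eq:ell}
1/\ell=(1-\phi)+\phi^n/\ell\le(1-\phi)+1/n .
\end{equation}

We use the following standard facts.
\begin{enumerate}
\item[(F1)] (Bernstein \cite[Section 2.8]{Ver}.) Suppose the $\xi_i$ are independent and $\Pr[|\xi_i|>x]\le e^{-x}$ for all $x\ge0$. Then $\Pr[|\sum_iu_i(\xi_i-\E\xi_i)|>x]\le Ce^{-cx}$ for all unit vectors $u$ and all $x\ge0$.
\item[(F2)] (Marcinkiewicz--Zygmund \cite[Section 10.3]{CT}.) Independent mean-zero variables $\xi_i$ satisfy $\E|\sum_i\xi_i|\ge c\,\E\big[(\sum_i\xi_i^2)^{1/2}\big]$.
\item[(F3)] (Vapnik--Chervonenkis \cite[Chapters 12--13]{DGL}.) Suppose a family of events cuts out at most $N$ subsets of any $s$ points. Except with probability $8Ne^{-s\eps^2/32}$, the frequencies of all these events in $s$ i.i.d.\ draws are within $\eps$ of their probabilities. For halfspaces in $\R^n$ one can take $N=(s+1)^{n+1}$.
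\item[(F4)] (Matrix Bernstein \cite[Theorem 1.4]{Tro}.) Let $A_1,\dots,A_s$ be i.i.d.\ $n\times n$ matrices with $0\preceq A_t\preceq BI$ and $\E A_t\preceq KI$, where $K\ge1\ge\eps$. Then $\frac1s\sum_tA_t\preceq\E A_1+\eps I$ except with probability $ne^{-s\eps^2/(3BK)}$.
\item[(F5)] (Divergences \cite{PW}.) Both $D_{\TV}(P,Q)^2$ and the squared Hellinger distance $\sum_x(\sqrt{P(x)}-\sqrt{Q(x)})^2$ are at most $D_{\KL}(P\|Q)$. KL divergence adds over products and cannot increase under a randomized map.
\end{enumerate}

\subsection{Basic Computations}

\begin{claim}\label{claim:spread}
Under $M(\phi,\id)$, if $n/2\le i<n$ and $k$ is an integer, then $\E|a_{i+1}-k|\ge\phi\ell/8$.
\end{claim}
\begin{proof}
Each value of $a_{i+1}$ has probability at most $1/H$, where $H=1+\phi+\dots+\phi^i\ge1+\phi\ell/2$. Let $J$ be an integer nearest to $H/2$. Then
\[
\E|a_{i+1}-k|\ge\sum_{j=0}^{J-1}\Pr[|a_{i+1}-k|>j]\ge\sum_{j=0}^{J-1}\Big(1-\frac{2j+1}H\Big)=\frac{J(H-J)}H\ge\frac{H^2-1}{4H}\ge\frac{H-1}4 .\qedhere
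\]
\end{proof}

Next we measure how fast the model moves with its scaling parameter. Fix $\sigma$, and write $P_\psi=M(\psi,\sigma)$ and $T(\pi)=d_{\KT}(\pi,\sigma)$. For $0<\psi\le1$, differentiation gives
\begin{equation}\label{eq:score}
\partial_\psi P_\psi(\pi)=P_\psi(\pi)\,\frac{T(\pi)-\E_\psi T}{\psi}.
\end{equation}
Define the \emph{speed} $V(\psi)=\frac12\sum_\pi|\partial_\psi P_\psi(\pi)|=\E_\psi|T-\E_\psi T|/(2\psi)$. By the triangle inequality,
\begin{equation}\label{eq:length}
D_{\TV}(P_\phi,P_{\phi'})\le\Big|\int_\phi^{\phi'}V(\psi)\,d\psi\Big| .
\end{equation}

\begin{claim}\label{claim:speed}
For $0<\psi\le1$ we have $c\sqrt n\,\ell(\psi)\le V(\psi)\le n^2$.
\end{claim}
\begin{proof}
Relabel so that $\sigma=\id$ and $T=\sum_ia_i$. Since $\E a_i\le n\Pr[a_i\ge1]\le n\psi$, we have $V\le\E T/\psi\le n^2$. By (F2) and Cauchy--Schwarz, $\E|T-\E T|\ge cn^{-1/2}\sum_i\E|a_i-\E a_i|$. If $a_i'$ is an independent copy of $a_i$, then $\E|a_i-\E a_i|\ge\frac12\E|a_i-a_i'|$. By Claim~\ref{claim:spread}, this is at least $\psi\ell(\psi)/16$ for $\lfloor n/2\rfloor$ indices $i$.
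\end{proof}

\subsection{Inversion Probability and Mean Positions}

\begin{claim}\label{claim:swap}
Let $\pi^*=\id$. For $i<j$, let $p_{ij}$ be the probability that $i$ comes before $j$. Then
\[
p_{ij}\ge\frac1{1+\phi},\qquad 2p_{ij}-1\le2(j-i)(1-\phi),\qquad \mu[j]-\mu[i]\ge\frac{\phi(1-\phi)\ell}{16}\,(j-i).
\]
\end{claim}
\begin{proof}
Take a ranking with $i$ before $j$ and exchange them. The number of inversions rises by $1+2h$, where $h$ counts the elements of $\{i+1,\dots,j-1\}$ placed between the two. Hence $\phi^{2(j-i)}p_{ij}\le1-p_{ij}\le\phi\,p_{ij}$. The first two bounds follow, using $1-\phi^k\le k(1-\phi)$.

For the third it suffices to take $j=i+1$, and by reflection we may assume $i\ge n/2$. Let $D=v_\pi[i+1]-v_\pi[i]$. When $D>0$, the exchange negates $D$ and multiplies the probability by exactly $\phi$. So $\E D=\frac{1-\phi}{1+\phi}\E|D|$. An element counted by just one of $a_i$ and $a_{i+1}$ is either $i$ itself or is placed between $i$ and $i+1$. Thus $|D|\ge|a_{i+1}-a_i|$. Independence and Claim~\ref{claim:spread} now give $\E|D|\ge\phi\ell/8$.
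\end{proof}

\section{Position Vector to KL Divergence}\label{sec:KL}

We now show that sorting a good estimate of $\mu$ gives a good ranking and a good model.

\begin{lemma}\label{lem:KL}
Let $\phi\ge1/9$, and suppose $\sigma$ sorts $m\in\R^n$. Then
\[
\sqrt{D_{\KL}\big(M(\phi,\pi^*)\,\|\,M(\phi,\sigma)\big)}\le3(1-\phi)\norm{v_\sigma-v_{\pi^*}}\le C\norm{m-\mu}/\ell .
\]
\end{lemma}
\begin{proof}
Relabel so that $\pi^*=\id$. Let $S$ be the set of pairs $i<j$ that $\sigma$ inverts. Applying \eqref{eq:split} to $\sigma$, and using $\sum_iv_\sigma[i]^2=\sum_ii^2$, gives a classical identity (see \cite{DS}):
\[
\sum_{(i,j)\in S}(j-i)=\sum_ii\,(a_i-b_i)=\sum_ii\,(i-v_\sigma[i])=\tfrac12\norm{v_\sigma-v_\id}^2 .
\]
The two models share a normalizing constant, and $\log(1/\phi)\le(1-\phi)/\phi\le9(1-\phi)$. So by Claim~\ref{claim:swap}, their KL divergence is
\[
\log(1/\phi)\,\E\big[d_{\KT}(\pi,\sigma)-d_{\KT}(\pi,\id)\big]=\log(1/\phi)\sum_{(i,j)\in S}(2p_{ij}-1)\le9(1-\phi)^2\norm{v_\sigma-v_\id}^2 .
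\]

For the second inequality, note that $\mu_{\phi,\sigma}[i]=\mu[v_\sigma[i]]$. This is the rearrangement of $\mu$ whose entries are ordered like those of $m$. The rearrangement inequality gives $\norm{\mu_{\phi,\sigma}-m}\le\norm{\mu-m}$. Applying Claim~\ref{claim:swap} in each coordinate, we get
\[
\frac{\phi(1-\phi)\ell}{16}\,\norm{v_\sigma-v_\id}\le\norm{\mu_{\phi,\sigma}-\mu}\le2\norm{m-\mu}.\qedhere
\]
\end{proof}

\section{Tail Bounds on the Position Vector}\label{sec:tails}

\begin{lemma}\label{lem:tails}
Let $\pi\sim M(\phi,\pi^*)$, let $u$ be a unit vector, and put $Y=u\cdot(v_\pi-\mu)/\ell$. Then $\Pr[|Y|>x]\le Ce^{-cx}$ for all $x\ge0$. In particular, $\E Y^2$ and $\E Y^4$ are $O(1)$.
\end{lemma}
\begin{proof}
Take $\pi^*=\id$. Given $a_i\ge k$, the probability that $a_i=k$ is at least $1/\ell$. Hence $\Pr[a_i\ge k]\le e^{-k/\ell}$ for all integers $k\ge0$. Apply (F1) to the $a_i/\ell$ and to the $b_i/\ell$, and combine the two bounds using \eqref{eq:split}.
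\end{proof}

Define $R=\min\big(C\log(1/\eps),\,n^{3/2}/\ell\big)\ge1$, with $C$ a sufficiently large constant. Lemma~\ref{lem:tails} and the bound $|Y|\le n^{3/2}/\ell$ give, for every unit vector $u$,
\begin{equation}\label{eq:R}
\Pr[|Y|>R]\le\E\big[|Y|\,1_{|Y|>R}\big]\le\E\big[Y^2\,1_{|Y|>R}\big]\le\eps .
\end{equation}
The algorithm does not need to know $\ell$ or $R$. The second term in the minimum serves only to remove the logarithm from the bound on $|\phi-\wt\phi|$.

\section{Learning Algorithm}\label{sec:alg}

\subsection{Basic Reductions}

\subsubsection{Good Samples}

Write $x_t=v_{\gamma_t}$. We need just two properties of the votes.

\begin{definition}
The sample is \emph{good} if the following hold.
\begin{enumerate}
\item[(G1)] Every event of the form $\{\pi:v_\pi\in H\}$, for an open or closed halfspace $H$, has frequency within $2\eps$ of its probability under $M(\phi,\pi^*)$. So does every event $\{\pi:d_{\KT}(\pi,\sigma)\ge k\}$.
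\item[(G2)] Some $G\subseteq[s]$ with $|G|\ge(1-\eps)s$ satisfies $\frac1s\sum_{t\in G}(x_t-\mu)(x_t-\mu)^T\preceq\Sigma+\eps\ell^2I$.
\end{enumerate}
\end{definition}

\begin{claim}\label{claim:good}
In the setting of Theorem~\ref{thm:main}, the sample is good with probability at least $1-(\eps/n)^8$.
\end{claim}
\begin{proof}
By taking $C_0$ large, we can make $s\eps^2/(n\log^3s)$ exceed any given constant. There are at most $n!\,n^2$ events of the second kind in (G1), so the whole family cuts out $s^{O(n)}$ subsets of any $s$ points. By (F3), all frequencies before corruption are accurate to within $\eps$, except with probability $s^{-10}$. Corruption changes each by at most $\eps$.

Let $z_t$ be the value of $(v_\pi-\mu)/\ell$ for the $t$th draw before corruption, and let $B=Cn\log^2s$. Applying Lemma~\ref{lem:tails} to each coordinate shows that $\norm{z_t}^2\le B$ for all $t$, except with probability $s^{-10}$. The matrices $A_t=z_tz_t^T1_{\norm{z_t}^2\le B}$ have $\E A_t\preceq\Sigma/\ell^2\preceq CI$. By (F4), $\frac1s\sum_tA_t\preceq\Sigma/\ell^2+\eps I$, except with probability $s^{-10}$. Then (G2) holds with $G$ the set of unaltered votes. Finally, $3s^{-10}\le(\eps/n)^8$.
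\end{proof}

From now on we assume that the sample is good. The rest of the proof is deterministic.

\subsubsection{The Easy Regime}

Call $\sigma$ a \emph{supermajority ranking} if, on each pair, more than a $\frac12+2\eps$ fraction of the votes agree with $\sigma$. Counting the votes on each pair finds such a ranking when one exists.

\begin{claim}\label{claim:easy}
A supermajority ranking must equal $\pi^*$. If none exists, then $\phi\ge1/9$ and $1-\phi\le16\eps$.
\end{claim}
\begin{proof}
By Claim~\ref{claim:swap} and (G1), on each pair at least a $\frac1{1+\phi}-2\eps\ge\frac12-2\eps$ fraction of the votes agree with $\pi^*$. This proves the first statement. If $\pi^*$ is not a supermajority ranking, then $\frac1{1+\phi}\le\frac12+4\eps<0.9$. Both bounds follow, since $\frac1{1+\phi}-\frac12\ge\frac{1-\phi}4$.
\end{proof}

\subsection{Algorithm Description}

Let $W$ be the set of probability vectors $w\in\R^s$ with $w_t\le\frac1{(1-\eps)s}$ for all $t$.

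\begin{algorithm}[H]
\caption{{\sc Central Ranking}}
\begin{algorithmic}
\State \textbf{Input:} $\eps$ and the votes $\gamma_1,\dots,\gamma_s$
\State If there is a supermajority ranking, output it and stop
\For{$\psi=0,1/N,2/N,\dots,1$, where $N=\lceil n^5/\eps\rceil$}
\State Starting from $m=0$, repeat $m\leftarrow\textsc{Refine}(\psi,m)$ for $\lceil15\log(n/\eps)\rceil$ rounds
\State Add $m$ to a list $\mathcal L$
\EndFor
\State Select $\wt m\in\mathcal L$ using Lemma~\ref{lem:select}
\State \textbf{Output:} a ranking $\wt\pi$ that sorts $\wt m$
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[H]
\caption{{\sc Refine}}
\begin{algorithmic}
\State \textbf{Input:} a guess $\psi$ and a vector $m$
\State Let $\sigma$ sort $m$, and compute $\Sigma_{\psi,\sigma}$
\State Find $w\in W$ minimizing $\lambda_{\max}\big(\sum_tw_t(x_t-m)(x_t-m)^T-\Sigma_{\psi,\sigma}\big)$, up to additive error $\eps$
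\State \textbf{Output:} $m'=\sum_tw_tx_t$
\end{algorithmic}
\end{algorithm}

In the insertion process of Lemma~\ref{lem:code}, the positions of two given elements form a Markov chain with $O(n^2)$ states. So $\Sigma_{\psi,\sigma}$ can be computed exactly by dynamic programming. The minimization is a semidefinite program over a bounded polytope. It can be solved to the required accuracy in $\poly(s)$ time, with weights of $O(\log s)$ bits.

\begin{theorem}\label{thm:ranking}
{\sc Central Ranking} runs in $\poly(s)$ time. If there is no supermajority ranking, then $\norm{\wt m-\mu}\le O(\eps R\ell)$.
\end{theorem}

The theorem follows from two lemmas. The first says that {\sc Refine} contracts the error when the guess is accurate. The second says that we need not know which guess that is.

\begin{lemma}\label{lem:refine}
Suppose $\phi\ge1/9$ and $|\psi-\phi|\le\eps/n^5$. For every $m\in\R^n$, the output of {\sc Refine} satisfies $\norm{m'-\mu}\le0.9\norm{m-\mu}+O(\eps R\ell)$.
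\end{lemma}

\begin{lemma}\label{lem:select}
Given a finite list $\mathcal L\subset\R^n$, we can find in $\poly(s,|\mathcal L|)$ time a vector $\wt m\in\mathcal L$ with $\norm{\wt m-\mu}\le3\min_{m\in\mathcal L}\norm{m-\mu}+18\eps R\ell$.
\end{lemma}

\subsection{Error in the Fitted Covariance Matrix}

The next lemma takes the place of the combinatorial core of \cite{LM}.

\begin{lemma}\label{lem:cov}
Suppose $\phi\ge1/9$ and $\sigma$ sorts $m$. For every $\psi\in[0,1]$,
\[
\norm{\Sigma_{\psi,\sigma}-\Sigma}_{\op}\le C\ell\norm{m-\mu}+n^5|\psi-\phi| .
\]
\end{lemma}
\begin{proof}
Fix a unit vector $u$ and let $f(\pi,\pi')=\frac12\big(u\cdot(v_\pi-v_{\pi'})\big)^2$. Let $P$ be the law of two independent draws from $M(\phi,\pi^*)$, and let $Q$ be the same for $M(\phi,\sigma)$. Then $\E_Pf=u^T\Sigma u$ and $\E_Qf=u^T\Sigma_{\phi,\sigma}u$. By Lemma~\ref{lem:tails}, applied to each model, $\E_Pf^2$ and $\E_Qf^2$ are $O(\ell^4)$. Cauchy--Schwarz, (F5) and Lemma~\ref{lem:KL} give
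\begin{align*}
|\E_Pf-\E_Qf|&=\Big|\sum\big(\sqrt P-\sqrt Q\big)\big(\sqrt P+\sqrt Q\big)f\Big|\\
&\le\sqrt{D_{\KL}(P\|Q)}\,\sqrt{2\E_Pf^2+2\E_Qf^2}\le C\ell\norm{m-\mu}.
\end{align*}
Replacing $\phi$ by $\psi$ moves $Q$ by at most $2n^2|\psi-\phi|$ in total variation, by \eqref{eq:length} and Claim~\ref{claim:speed}. Since $0\le f\le n^3/2$, this changes $\E_Qf$ by at most $n^5|\psi-\phi|$.
\end{proof}

\subsection{Analysis of the Refinement Step}

\begin{proof}[Proof of Lemma~\ref{lem:refine}]
For the analysis, translate and rescale $\R^n$ so that $\mu=0$ and the unit of length is $\ell$. Since $\ell\ge1$, the optimization error is still at most $\eps$. Put $\delta=\norm m$ and $\delta'=\norm{m'}$, and assume $\delta'>0$. In these units, Lemmas~\ref{lem:tails} and~\ref{lem:cov} give $\norm\Sigma_{\op}=O(1)$ and $\norm{\Sigma_{\psi,\sigma}-\Sigma}_{\op}=O(\delta+\eps)$. Write $\E_w$ and $\Pr_w$ for averages over the votes with the computed weights.

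\paragraph{The weighted variance is not too large.} The uniform distribution on $G$ belongs to $W$. By (G2) and the triangle inequality, every unit vector $u$ satisfies
\[
\frac1{|G|}\sum_{t\in G}\big(u\cdot(x_t-m)\big)^2\le\bigg(\sqrt{\frac{u^T\Sigma u+\eps}{1-\eps}}+\delta\bigg)^2\le u^T\Sigma u+\delta^2+O(\delta+\eps).
\]
So the optimal value of the program is at most $\delta^2+O(\delta+\eps)$. Now take $u=m'/\delta'$ and $y_t=u\cdot x_t$, so that $\E_wy=\delta'$. A variance is at most the second moment about any point, so
\begin{equation}\label{eq:upper}
\E_wy^2\le\delta'^2+\E_w(y-u\cdot m)^2\le\delta'^2+u^T\Sigma u+\delta^2+O(\delta+\eps).
\end{equation}

\paragraph{Clipping preserves the true moments.} Let $Y$ be as in Lemma~\ref{lem:tails}, so that $\E Y=0$ and $\E Y^2=u^T\Sigma u$. Let $\bar y$ and $\bar Y$ be $y$ and $Y$ clipped to $[-R,R]$. Every $w\in W$ is within $\eps$ of uniform in total variation. So by (G1), the distribution functions of $y$ and $Y$ differ by at most $3\eps$. We have
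\[
\E\bar Y=-R+\int_{-R}^R\Pr[Y>x]\,dx,\qquad\E\bar Y^2=\int_0^R2x\Pr[|Y|>x]\,dx,
\]
and likewise for $\bar y$. Together with \eqref{eq:R}, these give
\begin{equation}\label{eq:clip}
\E_w\bar y\le\E\bar Y+6\eps R\le7\eps R,\qquad\E_w\bar y^2\ge\E\bar Y^2-6\eps R^2\ge u^T\Sigma u-7\eps R^2 .
\end{equation}
Also, (G1) and \eqref{eq:R} show that at most $3\eps s$ votes have $y_t>R$. Thus $\Pr_w[y>R]\le\frac{10}3\eps$.

\paragraph{The tail cannot move the mean far.} Pointwise, $y\le\bar y+(y-R)_+$ and $(y-R)_+^2\le y^2-\bar y^2$. By Cauchy--Schwarz, \eqref{eq:upper} and \eqref{eq:clip},
\[
\delta'\le\E_w\bar y+\sqrt{{\Pr}_w[y>R]\;\E_w[y^2-\bar y^2]}\le7\eps R+\sqrt{\tfrac{10}3\eps\,\big(\delta'^2+\delta^2+O(\delta+\eps R^2)\big)} .
\]
We have $\frac{10}3\eps\le\frac13$ and $O(\eps\delta)\le0.1\delta^2+O(\eps^2)$. Since $\frac13+\frac13+0.1<0.9^2$, it follows that
\[
\delta'\le0.9\max(\delta,\delta')+O(\eps R).
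\]
If $\delta'\le\delta$, this is the desired bound. Otherwise it gives $\delta'=O(\eps R)$, which also suffices.
\end{proof}

\subsection{Analysis of the Selection Step}

\begin{proof}[Proof of Lemma~\ref{lem:select}]
For a unit vector $u$, let $\tau(u)$ be the mean of the empirical distribution of $u\cdot x_t$ after mass $2\eps$ is trimmed from each end. We first show that
\begin{equation}\label{eq:trim}
|\tau(u)-u\cdot\mu|\le9\eps R\ell .
\end{equation}
Let $q$ be the quantile function of $Y$, and let $\hat q$ be the empirical quantile function of $u\cdot(x_t-\mu)/\ell$. By (G1), $\hat q(x)\le q(x+2\eps)$ for $0<x<1-2\eps$. Using $\E Y=0$ and \eqref{eq:R},
\[
(1-4\eps)\,\frac{\tau(u)-u\cdot\mu}\ell=\int_{2\eps}^{1-2\eps}\hat q\le\int_{4\eps}^1q=-\int_0^{4\eps}q\le4\eps R+\eps .
\]
This bound, for $u$ and for $-u$, proves \eqref{eq:trim}.

We may assume that $\mathcal L$ has two distinct members. Let $U$ be the set of unit vectors along differences of distinct members, and choose $\wt m\in\mathcal L$ to minimize the score $\max_{u\in U}|u\cdot m-\tau(u)|$. Let $m^*$ be the member closest to $\mu$. By \eqref{eq:trim}, its score is at most $\eta=\norm{m^*-\mu}+9\eps R\ell$, and hence so is the score of $\wt m$. Taking $u$ along $\wt m-m^*$ gives $\norm{\wt m-m^*}\le2\eta$, and the lemma follows.
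\end{proof}

\subsection{Putting Everything Together}

\begin{proof}[Proof of Theorem~\ref{thm:ranking}]
There are $\poly(s)$ calls to {\sc Refine}, which gives the running time. If there is no supermajority ranking, then $\phi\ge1/9$ by Claim~\ref{claim:easy}. Some grid point $\psi$ is within $\eps/n^5$ of $\phi$. For this guess, Lemma~\ref{lem:refine} bounds the error after $k$ rounds by $0.9^kn^{3/2}+O(\eps R\ell)$. The first term is at most $\eps$ for $k=\lceil15\log(n/\eps)\rceil$. Now apply Lemma~\ref{lem:select}.
\end{proof}

\section{Final Steps}\label{sec:final}

Let $\wt\pi$ be the output of {\sc Central Ranking}, and put $\kappa=D_{\KL}\big(M(\phi,\pi^*)\,\|\,M(\phi,\wt\pi)\big)$. If there is a supermajority ranking, then $\wt\pi=\pi^*$ and $\kappa=0$. Otherwise Theorem~\ref{thm:ranking} and Lemma~\ref{lem:KL} apply. In both cases,
\begin{equation}\label{eq:kappa}
\sqrt\kappa\le3(1-\phi)\norm{v_{\wt\pi}-v_{\pi^*}}\le O(\eps R).
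\end{equation}
In particular, $\kappa=O(1)$.

\subsection{Fitting the Scaling Parameter}

Let $T(\pi)=d_{\KT}(\pi,\wt\pi)$. We match the median of $T$, interpolating to deal with ties. Choose a real number $z$ so that
\[
g(\pi)=\min\big(1,(T(\pi)-z)_+\big)
\]
has average $1/2$ over the votes. Such a $z$ is easy to find, because the average is continuous and piecewise linear in $z$ and falls from $1$ to $0$. Let $p(\psi)$ be the mean of $g$ under $M(\psi,\wt\pi)$, and let $\phi'\in[0,1]$ minimize $|p(\psi)-1/2|$.

\begin{lemma}\label{lem:fit}
The function $p$ is strictly increasing. If $\mathcal I$ is the interval between $\phi$ and $\phi'$, then $\int_{\mathcal I}V(\psi)\,d\psi\le O(\eps+\sqrt\kappa)$.
\end{lemma}
\begin{proof}
Let $k$ be an integer in $[z,z+1]$. Then $g=1$ where $T>k$, and $g=0$ where $T<k$. Writing $p=p(\psi)$, we get from \eqref{eq:score} that
\[
\psi\,p'(\psi)=\mathrm{Cov}_\psi(g,T)=\E_\psi[(g-p)(T-k)]\ge\min(p,1-p)\,\E_\psi|T-k| .
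\]
Since $\E_\psi|T-\E_\psi T|\le2\E_\psi|T-k|$, this says
\begin{equation}\label{eq:ode}
p'(\psi)\ge\min(p,1-p)\,V(\psi).
\end{equation}
For $\psi>0$ the model has full support, so $0<p<1$ and the right side is positive. Thus $p$ is strictly increasing, and on $\mathcal I$ it takes values between $p(\phi)$ and $1/2$. Put $\beta=\min(p(\phi),1-p(\phi))$. Integrating \eqref{eq:ode} gives
\[
\beta\int_{\mathcal I}V(\psi)\,d\psi\le|p(\phi)-1/2| .
\]

Let $p^*$ be the mean of $g$ under $M(\phi,\pi^*)$. The function $g$ is a convex combination of $1_{T\ge k}$ and $1_{T\ge k+1}$, so (G1) gives $|p^*-1/2|\le2\eps<0.2$. Now apply (F5) to the map that tosses a coin with bias $g(\pi)$. It gives $|p^*-p(\phi)|\le\sqrt\kappa$ and
\[
\kappa\ge p^*\log\frac{p^*}{p(\phi)}+(1-p^*)\log\frac{1-p^*}{1-p(\phi)}\ge0.3\log\frac1\beta-\log2 .
\]
Hence $|p(\phi)-1/2|\le2\eps+\sqrt\kappa$, and $\beta\ge c$ because $\kappa=O(1)$.
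\end{proof}

We can evaluate $p$ exactly by convolving the laws in Lemma~\ref{lem:code}. Bisection therefore finds $\wt\phi\in[0,1]$ with $|\wt\phi-\phi'|\le\eps/n^2$ in $\poly(s)$ time. The algorithm outputs $M(\wt\phi,\wt\pi)$.

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Claim~\ref{claim:good}, the sample is good with the required probability. Recall that $R=O(\log1/\eps)$, so \eqref{eq:kappa} gives the first half of (a). For (b), change $\pi^*$ to $\wt\pi$, then $\phi$ to $\phi'$, and then $\phi'$ to $\wt\phi$. By (F5), \eqref{eq:length}, Claim~\ref{claim:speed} and Lemma~\ref{lem:fit},
\[
D_{\TV}\big(M(\phi,\pi^*),M(\wt\phi,\wt\pi)\big)\le\sqrt\kappa+\int_{\mathcal I}V(\psi)\,d\psi+\eps\le O(\eps R).
\]

It remains to show that $\sqrt n\,|\phi-\phi'|=O(\eps)$. Claim~\ref{claim:speed} and Lemma~\ref{lem:fit} give
\begin{equation}\label{eq:phi}
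\sqrt n\,|\phi-\phi'|\le O(\eps+\sqrt\kappa)\cdot\max_{\psi\in\mathcal I}\frac1{\ell(\psi)} .
\end{equation}
If there is a supermajority ranking, then $\kappa=0$, and we are done because $\ell(\psi)\ge1$.

Otherwise $1-\phi\le16\eps$ by Claim~\ref{claim:easy}. Inequality \eqref{eq:phi} already shows that $|\phi-\phi'|=O(\eps R)$, so $1-\psi=O(\eps R)$ throughout $\mathcal I$. Substituting \eqref{eq:ell} into \eqref{eq:phi} now gives
\[
\sqrt n\,|\phi-\phi'|\le O(\eps R)\Big(\eps R+\frac1n\Big)=O(\eps)\Big(\eps R^2+\frac Rn\Big).
\]
The term $\eps R^2$ is $O(1)$, and so is $R/n$ when $n\ge\log1/\eps$. If instead $n<\log1/\eps$, then $\eps n\le1$, and \eqref{eq:ell} gives $R\le n^{3/2}/\ell\le n^{3/2}(16\eps+1/n)\le17\sqrt n$. So $R/n=O(1)$ in this case too.
\end{proof}

\begin{thebibliography}{DKK+16}\small

\bibitem[CDG19]{CDG} Y. Cheng, I. Diakonikolas and R. Ge. High-dimensional robust mean estimation in nearly-linear time. \emph{SODA}, 2019.

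\bibitem[CT97]{CT} Y. S. Chow and H. Teicher. \emph{Probability Theory}, third edition. Springer, 1997.

\bibitem[DGL96]{DGL} L. Devroye, L. Gy\"orfi and G. Lugosi. \emph{A Probabilistic Theory of Pattern Recognition}. Springer, 1996.

\bibitem[DKK+16]{DKKLMS} I. Diakonikolas, G. Kamath, D. Kane, J. Li, A. Moitra and A. Stewart. Robust estimators in high dimensions without the computational intractability. \emph{FOCS}, 2016.

\bibitem[DKSS21]{DKSS} I. Diakonikolas, D. Kane, A. Stewart and Y. Sun. Outlier-robust learning of Ising models under Dobrushin's condition. \emph{COLT}, 2021. arXiv:2102.02171.

\bibitem[DM22]{DM} A. Dalalyan and A. Minasyan. All-in-one robust estimator of the Gaussian mean. \emph{Annals of Statistics} 50, 2022. arXiv:2002.01432.

\bibitem[DS51]{DS} J. Durbin and A. Stuart. Inversions and rank correlation coefficients. \emph{J. Roy. Statist. Soc. B} 13:303--309, 1951.

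\bibitem[FV86]{FV} M. Fligner and J. Verducci. Distance based ranking models. \emph{J. Roy. Statist. Soc. B} 48:359--369, 1986.

\bibitem[GCIC23]{GCIC} M. Goibert, C. Calauz\`enes, E. Irurozki and S. Cl\'emen\c{c}on. Robust consensus in ranking data analysis: definitions, properties and computational issues. arXiv:2303.12878, 2023.

\bibitem[LM21]{LM} A. Liu and A. Moitra. Robust voting rules from algorithmic robust statistics. arXiv:2112.06380, 2021.

\bibitem[LRV16]{LRV} K. Lai, A. Rao and S. Vempala. Agnostic estimation of mean and covariance. \emph{FOCS}, 2016.

\bibitem[LVCC26]{LVCC} K. Le Caillec, A. Van Elst, I. Colin and S. Cl\'emen\c{c}on. Decentralized ranking aggregation via gossip: convergence and robustness. arXiv:2602.22847, 2026.

\bibitem[Mal57]{Mal57} C. L. Mallows. Non-null ranking models. I. \emph{Biometrika} 44:114--130, 1957.

\bibitem[PW25]{PW} Y. Polyanskiy and Y. Wu. \emph{Information Theory: From Coding to Learning}. Cambridge University Press, 2025.

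\bibitem[Tro12]{Tro} J. Tropp. User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.} 12:389--434, 2012.

\bibitem[Ver18]{Ver} R. Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.

\bibitem[Yat85]{Yat} Y. Yatracos. Rates of convergence of minimum distance estimators and Kolmogorov's entropy. \emph{Annals of Statistics} 13:768--774, 1985.

\bibitem[ZJS22]{ZJS} B. Zhu, J. Jiao and J. Steinhardt. Generalized resilience and robust statistics. \emph{Annals of Statistics} 50, 2022. arXiv:1909.08755.

\end{thebibliography}

\end{document}
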